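\documentclass[reqno,letterpaper,11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Deformed single ring theorems at speed $N^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ and $\Sigma\geq 0$ be deterministic $N\times N$ matrices, and let $U,V$ be independent Haar unitary matrices. We show that the empirical eigenvalue distribution of $U\Sigma V^*+A$ concentrates around the Brown measure of the corresponding free sum at the optimal speed $N^2$. No normality, invertibility or regularity is assumed, and a logarithmic moment replaces the usual norm bound. As a consequence, the deformed single ring theorem of Ho and Zhong holds for every joint law of $(U,V)$ whose entropy relative to Haar measure is $o(N^2)$, and this condition is sharp. For bounded matrices we also obtain a tail estimate with absolute constants that is valid on all scales. Haar unitary matrices attain it, including its logarithmic factor. The proof uses a Kac--Rice formula for invariant subspaces in place of singular value estimates.
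\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Concentration for sums of random matrices}
If two Hermitian matrices are placed in random relative position, the eigenvalue distribution of their sum is close to a free convolution. A deviation of fixed size has probability at most $e^{-cN^2}$, because Hermitian eigenvalues are Lipschitz functions of the entries; see \cite{GZ,MM}. This argument is not available for non-normal matrices, whose spectrum can change completely under an exponentially small perturbation. For the Ginibre ensemble the speed $N^2$ is nevertheless correct \cite{BAZ,PH,CHM}, but the proofs use the Coulomb gas formula for the joint law of the eigenvalues.

The single ring model is the matrix $U\Sigma V^*$, where $\Sigma\geq0$ is deterministic and $U,V$ are independent Haar unitary matrices. Guionnet, Krishnapur and Zeitouni \cite{GKZ} proved that its eigenvalue distribution converges to the Brown measure of an $R$-diagonal operator, computed in \cite{HL}. Their hypotheses were weakened by Rudelson and Vershynin \cite{RV} and by Basak and Dembo \cite{BD}. Local versions are due to Benaych-Georges \cite{BG} and to Bao, Erd\H{o}s and Schnelli \cite{BES}.

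The work closest to ours is that of Ho and Zhong \cite{HZ}, who added a deterministic matrix $A$. For uniformly bounded $A$ and $\Sigma$, they proved that the eigenvalue distribution of $U\Sigma V^*+A$ converges in probability to the Brown measure studied in \cite{BKZ}. When $A$ is not normal, they assume that $\|\Sigma^{-1}\|\leq N^\alpha$, together with a bound on the Cauchy transform of the singular values of $\Sigma$ or of $A-z$. They also proved a local law in the bulk, with exceptional probability $N^{-D}$ for each fixed $D$. More recently, convergence to the Brown measure has been obtained for polynomials in Ginibre, GUE and Wigner matrices \cite{Han1,CKMYZ,Han2}.

In this article we determine the speed of convergence in probability for the deformed model. The difficulty is that a single determinant does not concentrate fast enough. For a Haar unitary matrix $W$, one eigenvalue near $1$ already makes $|\det(1-W)|$ exponentially small, and this has probability $e^{-O(N)}$. To reach the speed $N^2$, one must control the characteristic polynomial at order $N$ points at once.

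\subsection{The model and the main results}
Throughout, $U=U_N$ and $V=V_N$ are independent Haar unitary matrices, $A=A_N$ is a deterministic complex $N\times N$ matrix, and $\Sigma=\Sigma_N$ is a deterministic nonnegative diagonal matrix. We study the empirical eigenvalue distribution $\mu_Y$ of
\begin{equation}\label{eq:model}
Y=U\Sigma V^*+A.
\end{equation}
Write $s_j(X)$ for the singular values of a matrix $X$, and $\tr=N^{-1}\Tr$. We measure the size of $A$ and $\Sigma$ by
\[
\kappa_N(R)=\cN(A/R)+\cN(\Sigma/R),\qquad\text{where}\quad \cN(X)=\sum_j\log(1+s_j(X)).
\]

Let $(\mathcal A,\tau)$ be a tracial $W^*$-probability space, and let $\mathrm{Log}^+(\tau)$ be the algebra of affiliated operators $x$ with $\tau[\log^+|x|]<\infty$. The Brown measure \cite{Brown,HS} of $x\in\mathrm{Log}^+(\tau)$ is the probability measure $\mu_x$ determined by
\[
\tau[\log|x-z|]=\int_\C\log|w-z|\,d\mu_x(w),\qquad z\in\C.
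\]
Fix $a,\sigma\in\mathrm{Log}^+(\tau)$ with $\sigma\geq 0$ and $\sigma\neq0$. Let $T$ be $R$-diagonal and $*$-free from $a$, with $\mu_{|T|}=\mu_\sigma$, and put $y=T+a$. Our limit theorems assume the following.
\begin{enumerate}
\item[(A1)] $\mu_{\Sigma}\to\mu_\sigma$ weakly, and $\mu_{|A-z|}\to\mu_{|a-z|}$ weakly for almost every $z\in\C$.
\item[(A2)] $\lim_{R\to\infty}\limsup_{N\to\infty}\kappa_N(R)/N=0$.
\end{enumerate}
Condition (A2) is uniform integrability of $\log^+$ of the singular values. Both conditions hold in the basic setting of \cite{HZ}, where the norms are bounded and $A\to a$, $\Sigma\to\sigma$ in $*$-distribution.

\begin{theorem}\label{thm:global}
Assume \textup{(A1)} and \textup{(A2)}. For every weak neighborhood $\mathcal O$ of $\mu_y$ there is $c>0$ such that
\[
\bbP(\mu_Y\notin\mathcal O)\leq e^{-cN^2}
\]
for all large $N$.
\end{theorem}

A bound of this strength allows us to leave the Haar setting. Write $\mathrm H(\bbQ\,|\,\bbP)$ for relative entropy.

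\begin{theorem}\label{thm:entropy}
Assume \textup{(A1)} and \textup{(A2)}. In \eqref{eq:model}, replace the law $\bbP_N$ of $(U,V)$ by any law $\bbQ_N$ on pairs of unitary matrices such that $\mathrm H(\bbQ_N\,|\,\bbP_N)=o(N^2)$. Then $\mu_Y$ converges weakly to $\mu_y$ in probability.
\end{theorem}

Thus $U$ and $V$ need not be independent or invariant. For instance, they may be conditioned on any event of probability $e^{-o(N^2)}$. Proposition~\ref{prop:sharpglobal} shows that both theorems are sharp for \emph{every} bounded sequence $(A,\Sigma)$ satisfying (A1): the speed cannot exceed $N^2$, and entropy $\varepsilon N^2$ can destroy the convergence.

Both theorems follow from an inequality at fixed $N$. Let $y_N=T_N+a_N$, where $a_N$ has the $*$-distribution of $A$, and $T_N$ is $R$-diagonal and $*$-free from $a_N$ with $\mu_{|T_N|}=\mu_\Sigma$. For $0<\ell\leq R$, define
\[
d_{\ell,R}(\mu,\nu)=\sup_f\Big|\int f\,d\mu-\int f\,d\nu\Big|,
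\]
where $f$ ranges over the $C^2$ functions supported in $\{|z|\leq R\}$ with $\|\Delta f\|_{L^1}\leq1$ and $\|\Delta f\|_{L^\infty}\leq\ell^{-2}$. This distance compares the two measures at all locations in the disk and on all scales above $\ell$. The next statement is the bounded case of Theorem~\ref{thm:master}.

\begin{theorem}\label{thm:local}
There are absolute constants $C,c>0$ with the following property. Let $N\geq1$, let $\|A\|,\|\Sigma\|\leq M$, and let $0<\ell\leq M$. If $CN^{-1}\log(eNM/\ell)\leq t\leq1$, then
\begin{equation}\label{eq:tail}
\bbP\big(d_{\ell,M}(\mu_Y,\mu_{y_N})>t\big)\leq\exp\Big(-\frac{cN^2t^2}{\log(eM/(t\ell))}\Big).
\end{equation}
\end{theorem}

There is no other hypothesis on $A$ or $\Sigma$. For example, $\Sigma$ may be exponentially small or have rank one. Proposition~\ref{prop:sharplocal} gives a matching lower bound for Haar unitary matrices when $\ell$ lies between $t$ and a fixed power of $t$.

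\begin{remark}
The constants in \eqref{eq:tail} are uniform, so $A$ and $\Sigma$ may even be chosen after seeing $U$ and $V$. Fix $\ell$ and $M$. By a union bound, $d_{\ell,M}(\mu_Y,\mu_{y_N})\to0$ almost surely, uniformly over any prescribed family of $e^{o(N^2)}$ pairs $(A,\Sigma)$ of norm at most $M$.
\end{remark}

\begin{remark}[Method]
Upper deviations of the characteristic polynomial are controlled by a moment formula of Fyodorov and Khoruzhenko \cite{FK}. Our main estimate, Proposition~\ref{prop:KR}, concerns lower deviations. It counts the $m$-dimensional invariant subspaces of $Y$, with a weight that cancels the Jacobian in the Kac--Rice formula. Integration over invariant subspaces and flags goes back to Edelman, Kostlan and Shub \cite{EKS} and to Dedieu and Shub \cite{DS}; see also \cite{Fy}. The law of $Y$ has no density, and we use plurisubharmonicity to reduce the count to a volume computation. An interpolation argument, based on the classical Fekete and Leja constructions, then gives two-sided bounds on the logarithmic potential.
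\end{remark}

\begin{remark}
Two questions remain open here. The logarithm in \eqref{eq:tail} is necessary for the supremum over test functions, but we do not know whether the factor $\log(1/t)$ can be removed for one fixed smooth test function. Also, our proof does not apply to Haar orthogonal matrices.
\end{remark}

\section{Preliminaries and auxiliary results}

The letters $C,c$ denote positive absolute constants that may change from line to line, unless stated otherwise. For integers $1\leq m\leq N$ we use without comment the inequalities
\[
\log(eN)\leq m\log(eN/m),\qquad N+1\leq\binom{N+m}{m}\leq(2eN/m)^m.
\]

\subsection{Matrix inequalities and matrix balls}
The function $\cN$ satisfies
\begin{equation}\label{eq:N}
\begin{gathered}
\cN(X_1+X_2)\leq\cN(X_1)+\cN(X_2),\qquad \sum_j\log(1+|\lambda_j(X)|)\leq\cN(X),\\
\cN(C_1XC_2)\leq\max\{1,\|C_1\|\|C_2\|\}\,\cN(X),
\end{gathered}
\end{equation}
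where $\lambda_j(X)$ are the eigenvalues of a square matrix $X$. The first two are the inequalities of Rotfel'd and Weyl \cite{Bhatia}, and the third follows from the concavity of $\log(1+s)$.

Let $\B_{p,q}$ be the operator norm unit ball in $\C^{p\times q}$. Its Lebesgue measure is
\begin{equation}\label{eq:vol}
v_{p,q}=\pi^{pq}\prod_{j=0}^{q-1}\frac{j!}{(p+j)!}.
\end{equation}
For this formula and the following facts, see \cite{Hua,Collins}. Let $1\leq m<N$, and let $Q$ be a uniformly distributed $N\times m$ isometry, with top $m\times m$ block $Q_1$ and bottom block $Q_2$.
\begin{enumerate}
\item[(H1)] $Q_2$ is uniformly distributed in $\B_{N-m,m}$.
\item[(H2)] The range of $Q$ is the graph of $\xi=Q_2Q_1^{-1}$, and $\xi$ has density $v_{N-m,m}^{-1}\det(1+\xi^*\xi)^{-N}$. In particular, $\int_{\C^{m\times m}}\det(1+X^*X)^{-2m}\,dX=v_{m,m}$.
\item[(H3)] A uniformly distributed element of $\B_{N,m}$ has polar decomposition $QH$, where $H$ is independent of $Q$ and $H^2$ has density proportional to $\det(H^2)^{N-m}$ on $\{0\leq H^2\leq1\}$.
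\end{enumerate}

\subsection{The logarithmic potential of the free sum}
Let $\alpha,\beta$ be probability measures on $[0,\infty)$ that integrate $\log(1+x)$. For $\theta\in[0,1]$ put $h(\theta)=-\theta\log\theta-(1-\theta)\log(1-\theta)$, and define
\begin{gather*}
\Lambda_\alpha(\theta)=\inf_{s>0}\Big\{\int\log(x+s)\,d\alpha(x)-\theta\log s\Big\},\\
\cL(\alpha,\beta)=\max_{0\leq\theta\leq1}\big\{\Lambda_\alpha(\theta)+\Lambda_\beta(1-\theta)-2h(\theta)\big\}.
\end{gather*}
The function $\Lambda_\alpha$ is concave, upper semicontinuous and bounded above, and it may take the value $-\infty$. Also $\Lambda_\alpha(0)=\int\log x\,d\alpha$ and $\Lambda_\alpha(1)=0$. The next lemma puts the determinant formula of \cite{BKZ} in variational form.

\begin{lemma}\label{lem:free}
Let $b,T\in\mathrm{Log}^+(\tau)$ be $*$-free, with $T$ $R$-diagonal. Let $\alpha_1,\alpha_2$ be the laws of $|b|^2,|T|^2$. Then $2\tau[\log|b+T|]=\cL(\alpha_1,\alpha_2)$.
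\end{lemma}

\begin{proof}
If $\alpha_2=\delta_0$, only $\theta=0$ contributes to the maximum, and the claim is immediate. The case $\alpha_1=\delta_0$ is symmetric, so we exclude both.

The symmetrized law of $|b+T|$ is the free convolution of the symmetrized laws of $|b|$ and $|T|$ \cite[Section 3]{HS}. For $\eta>0$, let $iw_1$ and $iw_2$ be the values of the two subordination functions at $i\eta$, and put $w=w_1+w_2-\eta$. By \cite[Sections 2 and 3]{BKZ}, the numbers $w_1,w_2,w$ are positive and
\begin{gather}
\theta_j:=\int\frac{w_j^2}{x+w_j^2}\,d\alpha_j(x)=\frac{w_j}{w}\in(0,1),\label{eq:sub1}\\
\mathcal K(\eta):=\tau[\log(|b+T|^2+\eta^2)]=\sum_{j=1}^2\int\log(x+w_j^2)\,d\alpha_j(x)-2\log w.\label{eq:sub2}
\end{gather}
As $\eta\downarrow0$, $\mathcal K(\eta)$ decreases to $2\tau[\log|b+T|]$.

The expression defining $\Lambda_{\alpha_j}(\theta_j)$ is convex in $\log s$, and by \eqref{eq:sub1} it is minimal at $s=w_j^2$. With $\epsilon=\theta_1+\theta_2-1=\eta/w$, we get
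\[
\mathcal K(\eta)=\sum_{j=1}^2\big[\Lambda_{\alpha_j}(\theta_j)+2\theta_j\log\theta_j\big]+2\epsilon\log(\eta/\epsilon).
\]
Let $\eta\to0$ along a sequence for which $\theta_1$ and $\theta_2$ converge. If $\epsilon$ has a positive limit, then $\mathcal K(\eta)\to-\infty$. If $\epsilon\to0$, upper semicontinuity gives $\lim\mathcal K(\eta)\leq\cL(\alpha_1,\alpha_2)$. This proves one inequality.

For the other, fix $\theta\in[0,1]$. For every $r>0$,
\[
\Lambda_{\alpha_1}(\theta)-h(\theta)\leq\int\log((1-\theta)x+\theta r)\,d\alpha_1(x)-\theta\log r.
\]
Indeed, take $s=r\theta/(1-\theta)$ if $0<\theta<1$; at the endpoints there is equality. Choose $r=w_1(w_2-\eta)$, which is positive because $\theta_1<1$. By \eqref{eq:sub1},
\[
\int\frac{(1-\theta)x+\theta r}{x+w_1^2}\,d\alpha_1(x)=\frac{w_2-\eta}{w}.
\]
Jensen's inequality and $w_2-\eta\leq w_2$ now give
\[
\Lambda_{\alpha_1}(\theta)-h(\theta)\leq\int\log(x+w_1^2)\,d\alpha_1(x)-\log w+(1-\theta)\log w_2-\theta\log w_1.
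\]
Add the same inequality with the indices exchanged and $\theta$ replaced by $1-\theta$. By \eqref{eq:sub2}, the result is $\cL(\alpha_1,\alpha_2)\leq\mathcal K(\eta)$.
\end{proof}

Let $e_k(X)$ be the $k$th elementary symmetric function of the eigenvalues of $X$, and define
\[
\pi_k(z)=\binom Nk^{-2}e_{N-k}(|A-z|^2)\,e_k(\Sigma^2),\qquad\pi_*(z)=\max_{0\leq k\leq N}\pi_k(z).
\]
These expressions are familiar from finite free probability \cite{MSS}. Note that $\pi_*(z)>0$ if $z$ is not an eigenvalue of $A$.

\begin{lemma}\label{lem:finite}
If $z$ is not an eigenvalue of $A$, then
\[
\big|2N\tau[\log|y_N-z|]-\log\pi_*(z)\big|\leq2\log(N+1).
\]
\end{lemma}

\begin{proof}
Let $\alpha$ be the empirical measure of $x_1,\dots,x_N\geq0$, and write $\prod_i(x_i+s)=\sum_kc_ks^k$. Then $\log c_k\leq N\Lambda_\alpha(k/N)$. By Newton's inequalities, the piecewise linear interpolation $\hat c_\alpha:[0,N]\to[-\infty,\infty)$ of $\log c_k$ is concave. Hence
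\[
N\Lambda_\alpha(\theta)\leq\log(N+1)+\inf_{s>0}\max_k\{\log c_k+(k-N\theta)\log s\}=\log(N+1)+\hat c_\alpha(N\theta).
\]
Apply these two bounds to the laws $\alpha$ of $|A-z|^2$ and $\beta$ of $\Sigma^2$, and recall that
\[
Nh(k/N)-\log(N+1)\leq\log\binom Nk\leq Nh(k/N).
\]
Taking $\theta=k/N$ gives $\log\pi_k\leq N\cL(\alpha,\beta)+2\log(N+1)$. Conversely, by concavity, $Nh(\theta)$ dominates the linear interpolation of $\log\binom Nk$ at $N\theta$. Therefore $N[\Lambda_\alpha(\theta)+\Lambda_\beta(1-\theta)-2h(\theta)]$ exceeds the linear interpolation of $\log\pi_k$ at $N\theta$ by at most $2\log(N+1)$. Lemma~\ref{lem:free} completes the proof.
\end{proof}

\subsection{Moments of the characteristic polynomial}\label{sec:moments}
Most of our work concerns the matrix $A+SW$, where $S$ is any deterministic matrix and $W$ is Haar unitary. With $B=A-z$, put
\begin{gather*}
\chi(z)=\det(z-A-SW),\qquad\Phi(z)=\E|\chi(z)|^2,\\
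\Theta(z)=\max_{0\leq\theta\leq1}\det\big((1-\theta)BB^*+\theta SS^*\big).
\end{gather*}
Regard $\chi$ as a polynomial $p$ with coefficients in the Hilbert space $L^2(U(N))$, so that $\Phi(z)=\|p(z)\|^2$. If $\kappa=\cN(A)+\cN(S)$, then \eqref{eq:N} shows that the roots $\lambda_j$ of $\chi$ satisfy
\begin{equation}\label{eq:growth}
\sum_j\log(1+|\lambda_j|)\leq\kappa,\qquad\text{and hence}\qquad\|p(z)\|\leq\max\{1,|z|\}^Ne^{\kappa}.
\end{equation}

Fyodorov and Khoruzhenko \cite[Theorem 1(i)]{FK} proved that, for each integer $m\geq1$, there is a probability measure $\nu_{N,m}$ on $[0,\infty)^m$ such that
\begin{equation}\label{eq:FK}
\E|\det(B+SW)|^{2m}=\int\prod_{j=1}^m\det(BB^*+t_jSS^*)\,d\nu_{N,m}(t)
\end{equation}
for all $B$ and $S$. For $m=1$ it is $(N+1)(1+t)^{-N-2}\,dt$. We also need the formula of Keating and Snaith \cite{KS}:
\begin{equation}\label{eq:KS}
K_m:=\E|\det(1+W)|^{2m}=\prod_{i=1}^m\prod_{j=0}^{m-1}\frac{N+i+j}{i+j},\qquad\Big(\frac N{2m}\Big)^{m^2}\leq K_m\leq\binom{N+m}{m}^m.
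\end{equation}

\begin{lemma}\label{lem:moments}
Write $\det(BB^*+tSS^*)=\sum_k\gamma_kt^k$. Then
\[
\Phi=\sum_k\binom Nk^{-1}\gamma_k,\qquad\Theta\leq\Phi\leq(N+1)\Theta,\qquad\E|\chi(z)|^{2m}\leq K_m\Phi(z)^m.
\]
\end{lemma}

\begin{proof}
For $m=1$, the substitution $t=\theta/(1-\theta)$ in \eqref{eq:FK} gives
\[
\Phi=(N+1)\int_0^1\det\big((1-\theta)BB^*+\theta SS^*\big)\,d\theta.
\]
This yields the formula for $\Phi$ and the bound $\Phi\leq(N+1)\Theta$. Since $\gamma_k\geq0$ and $\theta^k(1-\theta)^{N-k}\leq\binom Nk^{-1}$, we have $\Theta\leq\Phi$. Finally, insert $\det(BB^*+tSS^*)\leq(1+t)^N\Theta$ into \eqref{eq:FK}, and use \eqref{eq:FK} again with $B=S=1$.
\end{proof}

We return to the model \eqref{eq:model} and define $\phi_U(z)=\frac12\log\E_V|\det(z-Y)|^2$.

\begin{lemma}\label{lem:center}
If $z$ is not an eigenvalue of $A$, then
\[
\big|\E\phi_U(z)-N\tau[\log|y_N-z|]\big|\leq C\log(eN).
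\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:moments} with $S=U\Sigma$. By the invariance of $U$, we may assume that $BB^*=\operatorname{diag}(x_i)$. Write $\Sigma^2=\operatorname{diag}(x_j')$. The Cauchy--Binet formula gives
\[
\gamma_k=\sum_{|I|=|J|=k}\ \prod_{i\notin I}x_i\prod_{j\in J}x_j'\ |\det U_{I,J}|^2.
\]
Since $\E|\det U_{I,J}|^2=\binom Nk^{-1}$, Jensen's inequality yields
\[
2\E\phi_U\leq\log\sum_k\pi_k\leq\log\pi_*+\log(N+1).
\]

For the lower bound, let $G$ be an $N\times k$ standard complex Gaussian matrix with top $k\times k$ block $G_1$. Then $|\det U_{I,J}|^2$ has the law of $|\det G_1|^2/\det(G^*G)$. The Bartlett decomposition and the bounds $\log x-1/x\leq(\Gamma'/\Gamma)(x)\leq\log x$ give
\[
\E\log|\det U_{I,J}|^2=\sum_{j=1}^k\Big(\frac{\Gamma'}{\Gamma}(j)-\frac{\Gamma'}{\Gamma}(N-k+j)\Big)\geq-\log\binom Nk-\log(eN).
\]
Choose $k$ with $\pi_k=\pi_*$. The coefficients in the formula for $\gamma_k$ are nonnegative, with sum $\binom Nk^2\pi_k$. By concavity of the logarithm,
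\[
2\E\phi_U\geq\E\log\gamma_k-\log\binom Nk\geq\log\pi_*-\log(eN).
\]
Now apply Lemma~\ref{lem:finite}.
\end{proof}

\section{Invariant subspace estimate}

In this section $S$ is invertible, $\widehat Y=A+SW$, and $\kappa=\cN(A)+\cN(S)$. In particular $\Phi\geq\Theta\geq|\det S|^2>0$. The discriminant of $A+SX$ is a nonzero holomorphic polynomial in $X$, so its zero set in $U(N)$ is null. Thus the eigenvalues $\lambda_1,\dots,\lambda_N$ of $\widehat Y$ are almost surely distinct. For $I\subset\{1,\dots,N\}$, define
\begin{equation}\label{eq:Z}
D_I=\frac{\prod_{j\in I}\Phi(\lambda_j)^{1/2}}{\prod_{j\in I}\prod_{k\notin I}|\lambda_j-\lambda_k|},\qquad Z_m=\sum_{|I|=m}D_I^2.
\end{equation}

\begin{proposition}\label{prop:KR}
For $1\leq m\leq N$,
\[
\E Z_m\leq\exp\big(Cm(m\log(eN/m)+\kappa)\big).
\]
\end{proposition}

\begin{proof}
If $m=N$, then $Z_N=\prod_j\Phi(\lambda_j)\leq e^{4N\kappa}$ by \eqref{eq:growth}. Assume that $m<N$, and put
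\[
n=m(N-m),\qquad\delta=\frac m{2N},\qquad r=1+2\delta\leq2.
\]
For $X\in\C^{m\times m}$ and $Q\in\C^{N\times m}$, define
\[
g(X)=\prod_{j=1}^m\Phi(\lambda_j(X)),\qquad\cX(Q)=\{X\in\C^{m\times m}:\|S^{-1}(QX-AQ)\|\leq r\}.
\]
The function $g$ is continuous and invariant under similarity. It is also plurisubharmonic. Indeed, on a complex line the eigenvalues are locally holomorphic outside a finite set. There $g=\|p(\lambda_1(X))\otimes\dots\otimes p(\lambda_m(X))\|^2$ is subharmonic, and the finite set is removable by continuity.

\smallskip
\textbf{Step 1: the counting formula.}
Let $Q$ be a uniformly distributed $N\times m$ isometry, independent of $W$, and let $\mathcal E_\varepsilon$ be the event $\|(1-QQ^*)\widehat YQ\|\leq\varepsilon$. We claim that, whenever $\widehat Y$ has distinct eigenvalues,
\begin{equation}\label{eq:count}
Z_m=\lim_{\varepsilon\to0}\varepsilon^{-2n}\,\E_Q\big[g(Q^*\widehat YQ)\mathbf 1_{\mathcal E_\varepsilon}\big].
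\end{equation}
The integrand depends only on the range of $Q$. The norm defining $\mathcal E_\varepsilon$ vanishes exactly when this range is one of the invariant subspaces $E_I$, $|I|=m$, spanned by the eigenvectors for $\lambda_j$, $j\in I$. By compactness, only neighborhoods of these subspaces contribute to the limit.

With respect to $E_I\oplus E_I^\perp$, the matrix $\widehat Y$ is block upper triangular, with diagonal blocks $Y_1,Y_2$. If the range of $Q$ is the graph of $\xi:E_I\to E_I^\perp$, then
\[
\|(1-QQ^*)\widehat YQ\|=\|Y_2\xi-\xi Y_1\|+O(\|\xi\|^2).
\]
The linear map $\xi\mapsto Y_2\xi-\xi Y_1$ has complex determinant $\prod_{j\in I,k\notin I}(\lambda_k-\lambda_j)\neq0$. By (H2), the part of $\mathcal E_\varepsilon$ near $E_I$ has probability
\[
(1+o(1))\,\varepsilon^{2n}\prod_{j\in I,\,k\notin I}|\lambda_j-\lambda_k|^{-2}.
\]
Since $g(Y_1)=\prod_{j\in I}\Phi(\lambda_j)$, this proves \eqref{eq:count}.

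\smallskip
\textbf{Step 2: averaging over $W$.}
Fix $Q$, with range $E$. Put $F=S^{-1}E$ and $G=(S^{-1}Q)^*(S^{-1}Q)$. Let $Q_\perp$ and $P_\perp$ be $N\times(N-m)$ isometries onto $E^\perp$ and $F^\perp$. Since $Q_\perp^*S$ vanishes on $F$,
\[
Q_\perp^*\widehat YQ=Q_\perp^*AQ+(Q_\perp^*SP_\perp)(P_\perp^*WQ).
\]
The map $S:F\oplus F^\perp\to E\oplus E^\perp$ is block triangular, and the determinant of its block $F\to E$ has modulus $(\det G)^{-1/2}$. Hence $|\det(Q_\perp^*SP_\perp)|=|\det S|(\det G)^{1/2}$. By (H1), $P_\perp^*WQ$ is uniform in $\B_{N-m,m}$, so
\begin{equation}\label{eq:prob}
\bbP_W(\mathcal E_\varepsilon)\leq\varepsilon^{2n}|\det S|^{-2m}(\det G)^{-m}.
\end{equation}

Suppose that $\varepsilon\leq\delta/\|S^{-1}\|$ and that $\mathcal E_\varepsilon$ holds. The matrix $X=Q^*\widehat YQ$ satisfies
\[
QX-AQ=SWQ-(1-QQ^*)\widehat YQ,
\]
and thus $\|S^{-1}(QX-AQ)\|\leq1+\delta$. Consequently $X+\Omega\subset\cX(Q)$, where
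\[
\Omega=\{\Xi\in\C^{m\times m}:\|S^{-1}Q\Xi\|\leq\delta\}=\delta\,G^{-1/2}\B_{m,m}.
\]
The set $\Omega$ is invariant under multiplication by unimodular scalars and has measure $\delta^{2m^2}(\det G)^{-m}v_{m,m}$. The sub-mean value inequality for $g$ therefore gives
\[
g(Q^*\widehat YQ)\leq\frac{(\det G)^m}{\delta^{2m^2}v_{m,m}}\int_{\cX(Q)}g(X)\,dX\qquad\text{on }\mathcal E_\varepsilon.
\]
When we multiply by \eqref{eq:prob}, the powers of $\det G$ cancel. By \eqref{eq:count} and Fatou's lemma,
\begin{equation}\label{eq:step2}
\E Z_m\leq\frac{|\det S|^{-2m}}{\delta^{2m^2}v_{m,m}}\,\E_Q\int_{\cX(Q)}g(X)\,dX.
\end{equation}

\smallskip
\textbf{Step 3: passing to Lebesgue measure.}
Let $Q'=QH$ be uniform in $\B_{N,m}$, as in (H3). On the set of Hermitian matrices between $0$ and $1$, the map $P\mapsto(1+P)/2$ increases the determinant and has Jacobian $2^{-m^2}$. Hence $\bbP(H^2\geq1/2)\geq2^{-m^2}$.

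Suppose that $H^2\geq1/2$. The map $X\mapsto H^{-1}XH$ preserves $g$ and Lebesgue measure. It sends $\cX(Q)$ into $\cX(Q')$, because
\[
Q'(H^{-1}XH)-AQ'=(QX-AQ)H,\qquad\|H\|\leq1.
\]
If $X\in\cX(Q')$, then $Q'X=AQ'+SP$ for some $P$ with $\|P\|\leq2$. Since $Q'$ has a left inverse of norm at most $\sqrt2$, \eqref{eq:N} shows that $X$ belongs to $\mathcal V=\{X:\cN(X)\leq3\kappa\}$. Using the independence of $Q$ and $H$, we obtain
\begin{equation}\label{eq:step3}
\E_Q\int_{\cX(Q)}g(X)\,dX\leq2^{m^2}\int_{\mathcal V}g(X)\,\bbP\big(X\in\cX(Q')\big)\,dX.
\end{equation}
On $\mathcal V$ we have $\det(1+X^*X)\leq e^{6\kappa}$. By (H2), the measure of $\mathcal V$ is at most $e^{12m\kappa}v_{m,m}$.

\smallskip
\textbf{Step 4: a volume bound.}
Fix $X$. The law of $Q'$ is invariant under right multiplication by unitary matrices. To estimate $\bbP(X\in\cX(Q'))$, we may therefore assume that $X$ is upper triangular, with diagonal entries $z_1,\dots,z_m$. Let $q_1,\dots,q_m$ be the columns of $Q'$. The $j$th column of $S^{-1}(Q'X-AQ')$ is $J_jq_j+b_j$, where $J_j=S^{-1}(z_j-A)$ and $b_j$ depends only on $q_1,\dots,q_{j-1}$. Let $\theta_j$ attain the maximum defining $\Theta(z_j)$. If $Q'\in\B_{N,m}$ and $X\in\cX(Q')$, then
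\[
\theta_j\|q_j\|^2+(1-\theta_j)\|J_jq_j+b_j\|^2\leq r^2,\qquad 1\leq j\leq m.
\]
The left side is a nonnegative quadratic polynomial in $q_j$, and its quadratic part has determinant
\[
\det\big(\theta_j+(1-\theta_j)J_j^*J_j\big)=|\det S|^{-2}\,\Theta(z_j)>0.
\]
So, given the earlier columns, $q_j$ lies in an ellipsoid of volume at most
\[
\frac{\pi^Nr^{2N}}{N!}\,\frac{|\det S|^2}{\Theta(z_j)}.
\]
Integrate over $q_m,\dots,q_1$, in this order. By \eqref{eq:vol},
\[
\frac{(\pi^N/N!)^m}{v_{N,m}}=\prod_{j=0}^{m-1}\binom{N+j}{j}\leq\binom{N+m}{m}^m.
\]
Since $\Phi\leq(N+1)\Theta$ and $r^N\leq e^m$, it follows that
\[
g(X)\,\bbP\big(X\in\cX(Q')\big)\leq(N+1)^me^{2m^2}\binom{N+m}{m}^m|\det S|^{2m}.
\]
Combining this with \eqref{eq:step2} and \eqref{eq:step3}, we conclude that
\[
\E Z_m\leq\Big(\frac{2N}{m}\Big)^{2m^2}(2e^2)^{m^2}(N+1)^m\binom{N+m}{m}^me^{12m\kappa}.\qedhere
\]
\end{proof}

The following deterministic lemma converts the bound on $Z_m$ into a lower bound on $|\chi|$.

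\begin{lemma}\label{lem:interp}
Suppose that $\lambda_1,\dots,\lambda_N$ are distinct, and let $1\leq m\leq N$. There is a set $I$ with $|I|<m$ such that $q(z)=\prod_{j\in I}(z-\lambda_j)$ satisfies
\[
\frac{\Phi(z)^{1/2}|q(z)|^2}{|\chi(z)|}\leq e^{C(m+\kappa)}+Z_m^{1/(2m)}\sum_{i=1}^N\frac1{|z-\lambda_i|}
\]
for all $|z|\leq1$ with $\chi(z)\neq0$.
\end{lemma}

\begin{proof}
Write $q_I(z)=\prod_{j\in I}(z-\lambda_j)$. For $i\notin I$, \eqref{eq:Z} gives
\[
\frac{D_{I\cup\{i\}}}{D_I}=\frac{\|p(\lambda_i)\|\,|q_I(\lambda_i)|^2}{|\chi'(\lambda_i)|}.
\]
Start from $I=\emptyset$, where $D_I=1$, and add $m$ indices one at a time, each maximizing this ratio. The product of the $m$ maximal ratios is at most $Z_m^{1/2}$. Hence at some stage we have a set $I$ with $|I|<m$ for which $q=q_I$ satisfies
\begin{equation}\label{eq:residue}
\frac{\|p(\lambda_i)\|\,|q(\lambda_i)|^2}{|\chi'(\lambda_i)|}\leq Z_m^{1/(2m)},\qquad 1\leq i\leq N.
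\end{equation}
Here the left side is zero for $i\in I$.

Next we choose a contour. For $x\geq0$,
\[
\int_2^3\log^+\frac1{|1-x/r|}\,dr\leq C\log(1+x),
\]
since the integrand is at most $x$ when $x\leq1$, and the integral is bounded when $x\geq1$. By \eqref{eq:growth}, some $r\in[2,3]$ therefore satisfies $\prod_i\big|1-|\lambda_i|/r\big|\geq e^{-C\kappa}$. On the circle $|w|=r$ we have
\[
|\chi(w)|\geq r^Ne^{-C\kappa},\qquad\|p(w)\|\leq r^Ne^{\kappa},\qquad|q(w)|\leq3^me^{\kappa}.
\]
The residue theorem gives
\[
\frac{p(z)q(z)^2}{\chi(z)}=\frac1{2\pi i}\oint_{|w|=r}\frac{p(w)q(w)^2}{\chi(w)}\frac{dw}{w-z}+\sum_{|\lambda_i|<r}\frac{p(\lambda_i)q(\lambda_i)^2}{\chi'(\lambda_i)(z-\lambda_i)}.
\]
Take norms and apply \eqref{eq:residue}.
\end{proof}

\section{The deformed local single ring theorem}

For $0<\ell\leq1$ and a measurable function $\psi$ on the closed unit disk, define the norm
\[
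\|\psi\|_\ell=\sup\Big\{\int_{|z|\leq1}|\psi(z)|\rho(z)\,d^2z:\ 0\leq\rho\leq\ell^{-2},\ \int\rho\,d^2z\leq1\Big\}.
\]

\subsection{The case of one Haar unitary matrix}
We use the notation of Section~\ref{sec:moments}.

\begin{proposition}\label{prop:one}
Let $A,S$ be arbitrary matrices, $1\leq m\leq N$ and $0<\ell\leq1$. Put
\[
\psi=\log|\chi|-\tfrac12\log\Phi,\qquad L=m\log\frac{eN}{m\ell}+\cN(A)+\cN(S).
\]
Then $\E\exp(m\|\psi\|_\ell)\leq e^{CmL}$.
\end{proposition}

\begin{proof}
Assume first that $S$ is invertible. We estimate the positive and negative parts $\psi^+$ and $\psi^-$ separately.

Choose $z_0,\dots,z_N$ in the closed unit disk to maximize
\[
\prod_{i<j}|z_i-z_j|\,\prod_i\Phi(z_i)^{-1/2}.
\]
By maximality, the Lagrange basis polynomials for these nodes satisfy $|l_i(z)|\leq(\Phi(z)/\Phi(z_i))^{1/2}$ on the disk. Since $\chi=\sum_i\chi(z_i)l_i$, we get $\sup_{|z|\leq1}e^{\psi(z)}\leq\sum_ie^{\psi(z_i)}$. The nodes are deterministic, so Minkowski's inequality, Lemma~\ref{lem:moments} and \eqref{eq:KS} give
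\begin{equation}\label{eq:plus}
\E\exp(2m\|\psi^+\|_\ell)\leq1+(N+1)^{2m}K_m\leq e^{CmL}.
\end{equation}

By Lemma~\ref{lem:interp}, almost surely,
\begin{multline*}
\psi^-(z)\leq2\sum_{j\in I}\log\Big(1+\frac1{|z-\lambda_j|}\Big)+\log\Big(1+\sum_{i=1}^N\frac1{|z-\lambda_i|}\Big)\\
+\frac{\log(1+Z_m)}{2m}+C(m+\kappa).
\end{multline*}
For every admissible $\rho$ and every $w\in\C$, splitting the integral at $|z-w|=\ell$ shows that $\int\rho(z)|z-w|^{-1}\,d^2z\leq8/\ell$. By Jensen's inequality, the first two terms above have norm at most $2m\log(9/\ell)+\log(9N/\ell)\leq CL$. Proposition~\ref{prop:KR} now yields
\begin{equation}\label{eq:minus}
\E\exp(2m\|\psi^-\|_\ell)\leq e^{CmL}(1+\E Z_m)\leq e^{C'mL}.
\end{equation}
The result follows from \eqref{eq:plus}, \eqref{eq:minus} and the Cauchy--Schwarz inequality.

For general $S$, take invertible matrices $S_n\to S$. We have $\Phi(z)\geq|\det(A-z)|^2$. Hence, for each $W$, the corresponding functions $\psi_n$ converge to $\psi$ outside the eigenvalues of $A$ and $A+SW$. Apply Fatou's lemma first in $z$ and then in $W$.
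\end{proof}

\subsection{Proof of the local estimate}
We now prove the general inequality for the model \eqref{eq:model}.

\begin{theorem}\label{thm:master}
There is an absolute constant $C$ such that, for all $A$ and $\Sigma$, all integers $1\leq m\leq N$ and all $0<\ell\leq R$,
\[
\log\E\exp\big(mN\,d_{\ell,R}(\mu_Y,\mu_{y_N})\big)\leq Cm\Big(m\log\frac{eNR}{m\ell}+\kappa_N(R)\Big).
\]
\end{theorem}

\begin{proof}
After dividing $A$, $\Sigma$ and $\ell$ by $R$, we may assume that $R=1$. Put $L=m\log(eN/(m\ell))+\kappa_N(1)$ and
\[
F_{U,V}(z)=\log|\det(z-Y)|,\qquad\phi^V(z)=\tfrac12\log\E_U|\det(z-Y)|^2.
\]
For fixed $U$, Proposition~\ref{prop:one} applies to $Y=A+(U\Sigma)V^*$. For fixed $V$, it applies to the transpose $Y^{\mathsf T}=A^{\mathsf T}+(\overline V\Sigma)U^{\mathsf T}$. Therefore
\begin{equation}\label{eq:two}
\E\exp(m\|F_{U,V}-\phi_U\|_\ell)\leq e^{CmL},\qquad\E\exp(m\|F_{U,V}-\phi^V\|_\ell)\leq e^{CmL}.
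\end{equation}
Let $U'$ be an independent copy of $U$, and let $\bar\phi=\E\phi_U$. By convexity of the norm,
\[
\|F_{U,V}-\bar\phi\|_\ell\leq\E_{U'}\Big[\|F_{U,V}-\phi^V\|_\ell+\|\phi^V-F_{U',V}\|_\ell+\|F_{U',V}-\phi_{U'}\|_\ell\Big].
\]
Jensen's and H\"older's inequalities, together with \eqref{eq:two}, give
\[
\E\exp\Big(\frac m3\|F_{U,V}-\bar\phi\|_\ell\Big)\leq e^{CmL}.
\]
By Lemma~\ref{lem:center}, we may replace $\bar\phi$ in this bound by $Nu_N$, where $u_N(z)=\tau[\log|y_N-z|]$. Finally, for each test function $f$ in the definition of $d_{\ell,1}$,
\[
N\int f\,d(\mu_Y-\mu_{y_N})=\frac1{2\pi}\int\Delta f\,(F_{U,V}-Nu_N)\,d^2z.
\]
Since $\rho=|\Delta f|$ is admissible, $Nd_{\ell,1}(\mu_Y,\mu_{y_N})\leq\frac13\|F_{U,V}-Nu_N\|_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Take $R=NM/m$ in Theorem~\ref{thm:master}. Then $\kappa_N(R)\leq2m$ and $d_{\ell,M}\leq d_{\ell,R}$. By Markov's inequality, for an absolute constant $C_1$ and all $1\leq m\leq N$,
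\[
\bbP\big(d_{\ell,M}(\mu_Y,\mu_{y_N})>t\big)\leq\exp\Big(-mNt+C_1m^2\log\frac{eNM}{m\ell}\Big).
\]
Put $D=\log(eM/(t\ell))\geq1$ and $m=\lfloor\epsilon Nt/D\rfloor$, where $\epsilon\in(0,1)$ is an absolute constant to be chosen. Take $C=1/\epsilon$ in the statement. Then $t\geq1/N$, so $D\leq\log(eNM/\ell)\leq\epsilon Nt$. Thus $1\leq m\leq N$ and $m\geq\epsilon Nt/(2D)$. It follows that
\[
m\log\frac{eNM}{m\ell}\leq\frac{\epsilon Nt}{D}\Big(D+\log\frac{2D}{\epsilon}\Big)\leq\epsilon\Big(2+\log\frac2\epsilon\Big)Nt.
\]
For small $\epsilon$, this is at most $Nt/(2C_1)$. The probability is then at most $e^{-mNt/2}\leq\exp(-\epsilon N^2t^2/(4D))$.
\end{proof}

\section{The deformed single ring theorem}

It remains to pass from $y_N$ to $y$. This is the only place where the proofs of Theorems~\ref{thm:global} and~\ref{thm:entropy} use $\sigma\neq0$.

\begin{lemma}\label{lem:limit}
Under \textup{(A1)} and \textup{(A2)}, $\mu_{y_N}\to\mu_y$ weakly.
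\end{lemma}

\begin{proof}
Let $u_N(z)=\tau[\log|y_N-z|]$ and $u(z)=\tau[\log|y-z|]$. Fix $z$ for which the convergence in (A1) holds and $\tau[\log|a-z|]>-\infty$. Almost every $z$ has these properties. Let $\alpha_N,\beta_N,\alpha,\beta$ be the laws of $|A-z|^2,\Sigma^2,|a-z|^2,\sigma^2$. Then $\alpha(\{0\})=0$ and $\theta_*:=1-\beta(\{0\})>0$.

We have $\log(1+x)\leq2\log(1+x/R)$ for $x\geq R^2$, and $s_j(A-z)\leq s_j(A)+|z|$. So (A2) gives uniform integrability of the logarithm at infinity. With (A1), this implies
\begin{equation}\label{eq:conv}
\int\log(x+s)\,d\alpha_N\to\int\log(x+s)\,d\alpha\qquad\text{for every }s>0,
\end{equation}
and similarly for $\beta_N$.

If $\theta_N\to\theta$, then \eqref{eq:conv} gives $\limsup\Lambda_{\alpha_N}(\theta_N)\leq\Lambda_\alpha(\theta)$, and similarly for $\beta_N$. Applying this to convergent subsequences of maximizers, we get $\limsup\cL(\alpha_N,\beta_N)\leq\cL(\alpha,\beta)$.

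Now let $0<\theta<\theta_*$. The convex functions
\[
v\mapsto\int\log(x+e^v)\,d\alpha-\theta v,\qquad v\mapsto\int\log(x+e^v)\,d\beta-(1-\theta)v
\]
tend to $+\infty$ as $|v|\to\infty$. By \eqref{eq:conv}, they are pointwise limits of the corresponding convex functions for $\alpha_N$ and $\beta_N$, so the infima converge. Thus
\[
\liminf\cL(\alpha_N,\beta_N)\geq\Lambda_\alpha(\theta)+\Lambda_\beta(1-\theta)-2h(\theta).
\]
The supremum of the right side over $(0,\theta_*)$ equals $\cL(\alpha,\beta)$. Indeed, $\Lambda_\alpha(\theta)+\Lambda_\beta(1-\theta)$ is concave, finite on $(0,\theta_*)$, and equal to $-\infty$ for $\theta>\theta_*$, while $h$ is continuous.

By Lemma~\ref{lem:free}, we have proved that $u_N\to u$ almost everywhere. Taking $s=1$ in the definition of $\Lambda$ shows that the subharmonic functions $u_N$ are locally uniformly bounded above. Such a sequence either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\mathrm{loc}}$ \cite[Theorem 4.1.9]{Hor}. Applying this to every subsequence, we see that $u_N\to u$ in $L^1_{\mathrm{loc}}$. Taking Laplacians gives vague convergence, which is weak convergence because $\mu_y$ is a probability measure.
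\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Every weak neighborhood of $\mu_y$ contains one defined by finitely many functions in $C_c^\infty(\C)$. By Lemma~\ref{lem:limit}, it suffices to bound $\bbP(|\int f\,d(\mu_Y-\mu_{y_N})|>t)$ for a fixed $t>0$ and a fixed $f\in C_c^\infty(\C)$ with $\|\Delta f\|_{L^1}=1$.

Let $C$ be the constant in Theorem~\ref{thm:master}, and choose $\ell$ with $\|\Delta f\|_{L^\infty}\leq\ell^{-2}$. By (A2), there is $R\geq\ell$ such that $f$ is supported in $\{|z|\leq R\}$ and $C\kappa_N(R)\leq tN/4$ for large $N$. Next choose $\epsilon\in(0,1)$ so small that $m=\lfloor\epsilon N\rfloor$ satisfies $Cm\log(eNR/(m\ell))\leq tN/4$ for large $N$. Theorem~\ref{thm:master} and Markov's inequality bound the probability by $e^{-mNt/2}$, which is at most $e^{-\epsilon tN^2/4}$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
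For every event $\mathcal E$ with $\bbP_N(\mathcal E)<1$, the entropy inequality states that
\begin{equation}\label{eq:entropy}
\bbQ_N(\mathcal E)\leq\frac{\mathrm H(\bbQ_N\,|\,\bbP_N)+\log2}{\log(1/\bbP_N(\mathcal E))}.
\end{equation}
Apply it to $\mathcal E=\{\mu_Y\notin\mathcal O\}$ and use Theorem~\ref{thm:global}.
\end{proof}

\section{Examples: optimality of the bounds}

We first show that Theorems~\ref{thm:global} and~\ref{thm:entropy} are sharp for every bounded model. In the next proposition and its proof, constants may depend on the model.

\begin{proposition}\label{prop:sharpglobal}
Assume \textup{(A1)}, and suppose that $\|A\|,\|\Sigma\|\leq M$ for all $N$.
\begin{enumerate}
\item For every $\varepsilon>0$ there are laws $\bbQ_N$ with $\mathrm H(\bbQ_N\,|\,\bbP_N)=\varepsilon N^2$ under which $\mu_Y$ does not converge to $\mu_y$ in probability.
\item There are a weak neighborhood $\mathcal O$ of $\mu_y$ and a constant $C$ such that $\bbP(\mu_Y\notin\mathcal O)\geq e^{-CN^2}$ for all large $N$.
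\end{enumerate}
\end{proposition}

\begin{proof}
Put $W=V^*U$, so that $\int z\,d\mu_Y=\tr A+\tr(W\Sigma)$. All the measures $\mu_Y$ are supported in $\{|z|\leq2M\}$. Taking expectations under Haar measure and using Theorem~\ref{thm:global}, we get $\tr A\to\int z\,d\mu_y$.

For $0<r<1$, let $\bbQ_N$ have density
\[
(1-r^2)^{N^2}|\det(1-rW)|^{-2N}
\]
with respect to $\bbP_N$. This is the Poisson kernel of the matrix ball at the point $rI$. Thus $\E_{\bbQ_N}\varphi(W)=\varphi(rI)$ for every function $\varphi$ holomorphic near $\B_{N,N}$ \cite{Hua}. The choice $\varphi(W)=\Tr\log(1-rW)$ gives $\mathrm H(\bbQ_N\,|\,\bbP_N)=-N^2\log(1-r^2)$, which equals $\varepsilon N^2$ for a suitable $r$. The choice $\varphi(W)=\tr(W\Sigma)$ gives
\[
\E_{\bbQ_N}\int z\,d\mu_Y\to\int z\,d\mu_y+r\tau(\sigma).
\]
Since $\tau(\sigma)>0$ and $\int z\,d\mu_Y$ is bounded, there is a neighborhood $\mathcal O$ of $\mu_y$ with $\liminf\bbQ_N(\mu_Y\notin\mathcal O)>0$. This proves (1), and (2) then follows from \eqref{eq:entropy}.
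\end{proof}

Our second example shows that the exponent in \eqref{eq:tail} has the correct order in $t$.

\begin{proposition}\label{prop:sharplocal}
Let $A=0$ and $\Sigma=I$, so that $Y$ is Haar unitary. There are absolute constants $C,t_0>0$ such that, for $N\geq3$, $N^{-1}\log N\leq t\leq t_0$ and $0<\ell\leq t$,
\[
\bbP\big(d_{\ell,5}(\mu_Y,\mu_{y_N})>t\big)\geq\exp\Big(-\frac{CN^2t^2}{\log(1/t)}\Big).
\]
\end{proposition}

\begin{proof}
The measure $\mu_{y_N}$ is uniform on the unit circle, with potential $\log^+|z|$. Let $\rho_1,\rho_2$ be smooth probability densities that are radial about the point $1$. Take $\rho_1\leq t^{-2}$ supported in $\{|z-1|\leq t\}$, and $\rho_2\leq1$ supported in $\{3\leq|z-1|\leq4\}$. The function $f=\frac1{4\pi}\log|\cdot|*(\rho_1-\rho_2)$ vanishes for $|z-1|\geq4$ and is admissible for $d_{\ell,5}$.

The potential of $\rho_2$ is constant on the unit circle, so it does not contribute to $\int f\,d(\mu_Y-\mu_{y_N})$. By subharmonicity,
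\begin{align*}
4\pi N\int f\,d(\mu_Y-\mu_{y_N})&=\int\big(\log|\det(z-Y)|-N\log^+|z|\big)\rho_1(z)\,d^2z\\
&\geq\log|\det(1-Y)|-Nt.
\end{align*}
Hence $d_{\ell,5}(\mu_Y,\mu_{y_N})>t$ whenever $\log|\det(1-Y)|\geq14Nt$.

Let $m=\lceil60Nt/\log(1/t)\rceil$. Since $Nt\geq\log N\geq\log(1/t)$, we have $m\leq61Nt/\log(1/t)\leq Nt$ if $t_0$ is small. By \eqref{eq:KS} and the Paley--Zygmund inequality, the event $|\det(1-Y)|^{2m}\geq K_m/2$ has probability at least
\[
\frac{K_m^2}{4K_{2m}}\geq\frac14\Big(\frac{eN}{m}\Big)^{-4m^2}\geq\frac14e^{-8m^2\log(1/t)}\geq\exp\Big(-\frac{CN^2t^2}{\log(1/t)}\Big).
\]
On this event,
\[
\log|\det(1-Y)|\geq\frac m2\log\frac N{2m}-1\geq15Nt-1\geq14Nt.\qedhere
\]
\end{proof}

The lower limit on $t$ in Theorem~\ref{thm:local} also has the correct order in this example. The maximum of $\log|\det(z-Y)|$ over the unit circle is $(1+o(1))\log N$ in probability \cite{ABB}. Centering the test function above at a maximizing point, with $t=\ell=1/N$, shows that $d_{1/N,5}(\mu_Y,\mu_{y_N})\geq cN^{-1}\log N$ with probability tending to one.

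\begin{thebibliography}{99}

\bibitem{ABB} L.-P. Arguin, D. Belius and P. Bourgade, Maximum of the characteristic polynomial of random unitary matrices, \emph{Comm. Math. Phys.} 349 (2017), 703--751.

\bibitem{BES} Z. Bao, L. Erd\H{o}s and K. Schnelli, Local single ring theorem on optimal scale, \emph{Ann. Probab.} 47 (2019), 1270--1334.

\bibitem{BD} A. Basak and A. Dembo, Limiting spectral distribution of sums of unitary and orthogonal matrices, \emph{Electron. Commun. Probab.} 18 (2013).

\bibitem{BAZ} G. Ben Arous and O. Zeitouni, Large deviations from the circular law, \emph{ESAIM Probab. Statist.} 2 (1998), 123--134.

\bibitem{BG} F. Benaych-Georges, Local single ring theorem, \emph{Ann. Probab.} 45 (2017), 3850--3885.

\bibitem{BKZ} H. Bercovici, Y. Kitagawa and P. Zhong, The Brown measure of a sum of two free nonselfadjoint random variables, one of which is $R$-diagonal, arXiv:2209.12379.

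\bibitem{Bhatia} R. Bhatia, \emph{Matrix Analysis}, Springer, 1997.

\bibitem{Brown} L. G. Brown, Lidski\u{\i}'s theorem in the type II case, in \emph{Geometric Methods in Operator Algebras (Kyoto, 1983)}, Longman, 1986, 1--35.

\bibitem{CHM} D. Chafa\"i, A. Hardy and M. Ma\"ida, Concentration for Coulomb gases and Coulomb transport inequalities, \emph{J. Funct. Anal.} 275 (2018), 1447--1483.

\bibitem{Collins} B. Collins, Product of random projections, Jacobi ensembles and universality problems arising from free probability, \emph{Probab. Theory Related Fields} 133 (2005), 315--344.

\bibitem{CKMYZ} B. Collins, Y. Kitagawa, A. Miyagawa, W. Yuan and P. Zhong, Brown measures and spectral convergence for arbitrary GUE polynomials, arXiv:2611.12785.

\bibitem{DS} J.-P. Dedieu and M. Shub, On random and mean exponents for unitarily invariant probability measures on $GL_n(\C)$, \emph{Ast\'erisque} 287 (2003), 1--18.

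\bibitem{EKS} A. Edelman, E. Kostlan and M. Shub, How many eigenvalues of a random matrix are real?, \emph{J. Amer. Math. Soc.} 7 (1994), 247--267.

\bibitem{Fy} Y. V. Fyodorov, Kac--Rice inspired approach to non-Hermitian random matrices, arXiv:2506.21058.

\bibitem{FK} Y. V. Fyodorov and B. A. Khoruzhenko, On absolute moments of characteristic polynomials of a certain class of complex random matrices, \emph{Comm. Math. Phys.} 273 (2007), 561--599; arXiv:math-ph/0602032.

\bibitem{GKZ} A. Guionnet, M. Krishnapur and O. Zeitouni, The single ring theorem, \emph{Ann. of Math.} 174 (2011), 1189--1217.

\bibitem{GZ} A. Guionnet and O. Zeitouni, Concentration of the spectral measure for large matrices, \emph{Electron. Commun. Probab.} 5 (2000), 119--136.

\bibitem{HL} U. Haagerup and F. Larsen, Brown's spectral distribution measure for $R$-diagonal elements in finite von Neumann algebras, \emph{J. Funct. Anal.} 176 (2000), 331--367.

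\bibitem{HS} U. Haagerup and H. Schultz, Brown measures of unbounded operators affiliated with a finite von Neumann algebra, \emph{Math. Scand.} 100 (2007), 209--263.

\bibitem{Han1} Y. Han, Brown measure convergence for the spectrum of polynomials in Ginibre matrices, arXiv:2606.01664.

\bibitem{Han2} Y. Han, Universality of Brown measure convergence for non-Gaussian matrix polynomials with adjoints, arXiv:2611.20657.

\bibitem{HZ} C.-W. Ho and P. Zhong, Deformed single ring theorems, arXiv:2210.11147.

\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, second edition, Springer, 1990.

\bibitem{Hua} L. K. Hua, \emph{Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains}, American Mathematical Society, 1963.

\bibitem{KS} J. P. Keating and N. C. Snaith, Random matrix theory and $\zeta(1/2+it)$, \emph{Comm. Math. Phys.} 214 (2000), 57--89.

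\bibitem{MSS} A. W. Marcus, D. A. Spielman and N. Srivastava, Finite free convolutions of polynomials, \emph{Probab. Theory Related Fields} 182 (2022), 807--848.

\bibitem{MM} E. S. Meckes and M. W. Meckes, Concentration and convergence rates for spectral measures of random matrices, \emph{Probab. Theory Related Fields} 156 (2013), 145--164.

\bibitem{PH} D. Petz and F. Hiai, Logarithmic energy as an entropy functional, \emph{Contemp. Math.} 217 (1998), 205--221.

\bibitem{RV} M. Rudelson and R. Vershynin, Invertibility of random matrices: unitary and orthogonal perturbations, \emph{J. Amer. Math. Soc.} 27 (2014), 293--338.

\end{thebibliography}

\end{document}
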